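\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Compressible Navier--Stokes equations in the critical Morrey framework]{The compressible Navier--Stokes equations in the critical Lebesgue and Morrey framework}
\author{Claude}
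\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the 3D barotropic compressible Navier--Stokes equations have a unique global classical solution for small smooth perturbations of a constant state whose size at large scales is measured only in the scaling-critical Morrey space $\dot M^{2,3}\supset L^3$. This covers small data in $W^{7,3}$, data of size $\langle x\rangle^{-1}$, and data that do not decay along a line. It is a compressible counterpart of Kato's $L^3$ theorem, and it removes the $L^2$-based Besov conditions that the critical theory places on low frequencies. The solution tends to equilibrium in $L^\infty$ at the optimal rate $t^{-1/4}$, and the solenoidal part of the momentum decays at the faster rate $t^{-1/2}$. The $L^3$ norm itself obeys no uniform linear bound. The proof runs a hypocoercive Lyapunov argument on balls whose radius is the distance travelled by sound, and closes it with Strichartz and local energy decay estimates.
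\end{abstract}
\maketitle

\section{Introduction}

The motion of a viscous barotropic gas is governed by the compressible Navier--Stokes equations. Let $\rho=\rho(t,x)>0$ be the density and $u=u(t,x)\in\R^3$ the velocity at time $t\ge0$ and position $x\in\R^3$. We study the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\cA u,
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
Here $\cA=\mu\Delta+(\mu+\lambda)\nabla\dv$, where $\mu>0$ and $\nu\triangleq2\mu+\lambda>0$. The pressure $P$ is smooth on $(0,\infty)$, with $P'>0$. The data are close to a constant state, and we choose units so that this state is $(1,0)$ and $P'(1)=1$.

Matsumura and Nishida \cite{MN} proved global existence for perturbations that are small in $H^3$. Danchin \cite{D00} replaced the finite energy assumption by a scaling-critical one: the low frequencies of $(\rho_0-1,u_0)$ need only be small in $\dot B^{1/2}_{2,1}$. This is the analogue of the Fujita--Kato theorem for incompressible flows. Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ} and Haspot \cite{Ha} then placed the \emph{high} frequencies in $L^p$-based Besov spaces, and Danchin and He \cite{DH} did the same for the whole solenoidal part of the velocity. Strichartz estimates, used for the low Mach number limit in \cite{DG,D02}, led Fang, Zhang and Zi \cite{FZZ} and Fujii \cite{Fu} to global solutions with large critical norms. Deguchi \cite{De} worked with the weak space $\dot B^{1/2}_{2,\infty}$. In all these results the low frequencies of the density and of the potential part of the velocity lie in an $L^2$-based space. Recent work on related limits, such as \cite{LNW,NZ}, keeps this framework.

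There is a clear reason for the restriction. At low frequencies \eqref{NS} is a weakly damped acoustic system, and the acoustic group is unbounded on $L^p$ for $p\ne2$ \cite{Br}. Viscosity does not restore a uniform bound, as the Green function estimates of Hoff and Zumbrun \cite{HZ} reflect. Guo, Song and Yang \cite{GSY} did obtain an $L^q$ framework for low frequencies, under an additional low-frequency condition that compensates for this growth.

No such obstruction exists for incompressible flows. Kato \cite{K84} proved global existence for small data in $L^3$, and Kato \cite{K92} and Taylor \cite{Ta} extended this to Morrey spaces such as $\cM=\dot M^{2,3}$, with norm
\[
\|f\|_{\cM}\triangleq\sup_{y\in\R^3,\ R>0}R^{-1/2}\|f\|_{L^2(B(y,R))}.
\]
This raises the following question. \emph{Is a constant state of a compressible gas stable under small smooth perturbations that are merely in $L^3$, although the linearized flow is not uniformly bounded on $L^3$?} To our knowledge this has remained open. We answer it affirmatively, and we do so in the last space of the chain
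\[
\dot B^{1/2}_{2,1}\hookrightarrow\dot H^{1/2}\hookrightarrow L^3\hookrightarrow L^{3,\infty}\hookrightarrow\cM ,
\]
which also contains $\dot B^{1/2}_{2,\infty}$.

A related work is the treatment of the Boltzmann equation by Liu, Shou and Xu \cite{LSX}. They dispense with the global $L^2$ estimate and propagate a homogeneous norm of the low frequencies in its place. They use hypocoercive Lyapunov functionals that dissipate diffusively at low frequencies and exponentially at high ones. They obtain decay by inserting a time weight and interpolating between the dissipation and the low-frequency norm. These devices have their roots in \cite{Ka,D00,GW,XX}. Our top-order energy estimate uses a similar functional and their time-weighted interpolation, but the quantity we propagate is the energy on balls of radius at least $t$. Sound needs a time of order $t$ to cross such a ball, so this quantity is insensitive to the acoustic focusing that amplifies the $L^3$ norm.

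\section{Main results}

Write $U=(\rho-1,u)$ and $\|f\|_{H^k_\ul}\triangleq\sup_y\|f\|_{H^k(B(y,1))}$. Let $\PP$ be the Leray projector and $\QQ=\mathrm{Id}-\PP$. The size of the data is
\[
\delta_0\triangleq\|U_0\|_{\cM}+\|U_0\|_{H^7_\ul}.
\]

\begin{theorem}\label{T1}
There are constants $\delta_*>0$ and $C>0$, depending only on $\mu,\lambda$ and $P$, with the following property. If $\delta_0\le\delta_*$, then \eqref{NS}--\eqref{data} has a global classical solution, and
\begin{equation}\label{main}
\sup_{t\ge0}\|U(t)\|_{H^7_\ul}+\sup_{y\in\R^3,\ R,T>0}\bigg(\frac1{TR}\int_0^T\!\!\int_{B(y,R)}|U|^2\,dx\,dt\bigg)^{1/2}\le C\delta_0 .
\end{equation}
It is the only classical solution with $\rho^{-1}\in L^\infty((0,T)\times\R^3)$ and $U\in L^\infty(0,T;W^{2,\infty})$ for every $T$.
\end{theorem}

\begin{remark}
The theorem applies when $\|U_0\|_{W^{7,3}}$ or $\|U_0\|_{L^3}+\|U_0\|_{W^{7,\infty}}$ is small. It also applies to data that are small in $W^{7,\infty}$ and either are bounded by a small multiple of $\langle x\rangle^{-1}$ or are supported in a fixed infinite cylinder. Such data need not belong to any $L^2$-based Besov space. The index $7$ is not optimized, and on the high-frequency side we do not improve on \cite{D00,CD,CMZ,Ha}.
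\end{remark}

\begin{remark}
The flow with Mach number $\e\le1$ and data $U_0$ corresponds to the data $\e U_0(\e x)$ for \eqref{NS}. This rescaling preserves the $\cM$ norm and multiplies the $H^7_\ul$ norm by at most $C\e^{1/2}$. Hence ill-prepared data in $H^7_\ul$ that are small only in $L^3$, or in $\cM$, give global solutions for all small Mach numbers. For $p>3$ the $L^p$ norm of $\e U_0(\e x)$ tends to zero, so small data in $L^p$ include arbitrarily large incompressible data. In this sense $3$ is the last exponent for a perturbative theory. We do not claim ill-posedness for $p>3$.
\end{remark}

The second result describes the large-time behavior.

\begin{theorem}\label{T2}
The solution of Theorem \ref{T1} satisfies, for all $t\ge0$,
\begin{align}
\|\nabla^kU(t)\|_{L^\infty}&\le C\delta_0(1+t)^{-\frac14-\frac k2},&&0\le k\le4,\label{dec1}\\
\|\nabla^k\PP(\rho u)(t)\|_{L^\infty}&\le C\delta_0(1+t)^{-\frac12-\frac k2},&&k=0,1.\label{dec2}
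\end{align}
Moreover, there is $c>0$ such that for every large $T$ there are nonzero data $U_0\in C_c^\infty$, with $\delta_0$ arbitrarily small, for which
\begin{equation}\label{lower}
\|U(T)\|_{L^\infty}\ge c\,\delta_0T^{-1/4},\qquad \|U(T)\|_{L^3}\ge c\,T^{1/6}\|U_0\|_{L^3}.
\end{equation}
\end{theorem}

So the exponent $1/4$ is optimal, and the Morrey bound in \eqref{main} cannot be replaced by a linear bound on the $L^3$ norm at each time.

We now introduce the unknowns and functionals used in the proofs. Put $\sigma=\int_1^\rho s^{-1}\sqrt{P'(s)}\,ds$ and $V=(\sigma,u)$. Then $V=U+O(|U|^2)$, and $\sqrt{P'(\rho)}=\gamma(\sigma)$ for a smooth function $\gamma$ with $\gamma(0)=1$. For $T\ge1$ set
\[
\e=T^{-1/2},\qquad V^T(t,x)=\e^{-1}V(\e^{-2}t,\e^{-1}x).
\]
Let $\cB V=\sum_j\cB_j\partial_jV=(\dv u,\nabla\sigma)$, where the $\cB_j$ are constant symmetric matrices. After dropping the superscript, $V^T$ solves the low Mach number system
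\begin{equation}\label{sym}
\partial_tV+\e^{-1}\cB V+\sum_jA_j\partial_jV=\big(0,(1+g)\cA u\big),
\end{equation}
where $g=\rho^{-1}-1$ is a smooth function of $\e\sigma$ vanishing at zero, and
\[
A_j=u_j\,\mathrm{Id}+\e^{-1}(\gamma(\e\sigma)-1)\cB_j .
\]
The case $\e=1$ is \eqref{NS} itself. Throughout the paper,
\[
I=[\tfrac12,1],\qquad J=[\tfrac14,1],\qquad Q_y=B(y,\e^{-1}),\qquad\Omega_y=B(y,2\e^{-1}).
\]
We define an energy functional, a Strichartz functional and a local functional by
\begin{align*}
\cE(T)&=\e^{1/2}\sup_y\Big(\|V^T\|_{L^\infty(I;H^6(Q_y))}+\e\|V^T\|_{L^\infty(I;H^7(Q_y))}+\|V^T\|_{L^2(I;H^7(Q_y))}\Big),\\
\cS(T)&=\e^{1/12}\sup_y\|V^T\|_{L^{12/5}(I;W^{1,12}(Q_y))},\\
\cK(T)&=\sup_y\Big(\|V^T\|_{L^2(I;H^4(B(y,1)))}+\sup_{R\ge1}R^{-1/2}\|V^T\|_{L^2(I\times B(y,R))}\Big),
\end{align*}
and we set $\cX(T)=\sup_{1\le T'\le T}(\cE+\cS+\cK)(T')$.

Let us explain the strategy. In the rescaled variables sound crosses $Q_y$ in unit time, and the Morrey condition gives $\|V\|_{L^2(Q_y)}\lesssim\delta_0\e^{-1/2}$. This is large, and all of it may focus on one unit ball. However, a wave of speed $\e^{-1}$ stays in a unit ball only for a time $\e$. Local energy decay therefore gains the factor $\e^{1/2}$, which in three dimensions is exactly what is needed. The resulting space-time bound controls the solenoidal part through an estimate of the Carleson type used by Koch and Tataru \cite{KT}.

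The energy estimate for the derivatives needs the same gain $\e^{1/2}$. The usual argument would take it from the $L^2_tL^\infty_x$ Strichartz estimate, which is false in $\R^3$, and we have no room for a logarithmic loss. Instead we use the symmetry of \eqref{sym} to remove the term with an undifferentiated coefficient. Every remaining cubic term can then be bounded with the admissible pair $(12/5,12)$, at no cost in $\e$ (Lemma \ref{tri}).

Section \ref{S3} collects standard tools. Section \ref{S4} treats the linear acoustic and Stokes problems, and Section \ref{S5} contains the multilinear estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S6} and \ref{S7}.

\section{Preliminary}\label{S3}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\mu,\lambda,P$. In particular, $C$ never depends on $\e$, $T$, $R$ or $y$. We fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,3/2)$.

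A ball $B$ of radius at least $1$ has an extension operator that is bounded on every $W^{k,p}$, with norms independent of $B$. Hence the Sobolev embeddings, the interpolation inequalities, the algebra property of $H^k(B)$ for $k\ge2$, and Moser's product and commutator estimates hold with uniform constants. So does the equivalence $\|f\|_{H^k(B)}\sim\|f\|_{L^2(B)}+\|\nabla^kf\|_{L^2(B)}$. If $h$ is smooth and $\|f\|_{H^6(B)}$ is small, then
\begin{equation}\label{comp}
\|h(f)-h(0)\|_{H^k(B)}\lesssim\|f\|_{H^k(B)},\qquad 0\le k\le7.
\end{equation}

The kernel of $\nabla^je^{\mu t\Delta}\PP$ is bounded by $C_j(\sqrt t+|x|)^{-3-j}$; see \cite[Chapter 11]{LR}. Away from the origin, the kernels of $\nabla^j\PP$ and $\nabla^j\QQ$ are bounded by $C_j|x|^{-3-j}$. On $\cM$ these operators are defined by splitting a function into a compactly supported part and a tail, on which the integral converges absolutely.

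\begin{lemma}\label{CZ}
Let $R\ge1$ and $k\le4$, and let $\mathcal T$ be $\PP$, $\QQ$ or $e^{\mu t\Delta}\PP$. Then
\begin{align}
\|\mathcal Tf\|_{H^k(B(y,R))}&\lesssim\|f\|_{H^k(B(y,4R))}+R^{1/2}\sup_{L\ge R}L^{-1/2}\|f\|_{L^2(B(y,L))},\label{CZ1}\\
\|\QQ\dv G\|_{H^k(B(y,R))}&\lesssim\sum_{n\in\mathbb Z^3}\langle n\rangle^{-4}\|G\|_{H^{k+1}(B(y+Rn,R))}.\label{CZ2}
\end{align}
\end{lemma}
\begin{proof}
Split $f$ and $G$ with the cutoff $\chi((x-y)/2R)$. For the near parts use boundedness on $H^k(\R^3)$. Let $M$ be the supremum in \eqref{CZ1}. On $B(y,R)$, the image of the far part of $f$ and its derivatives are bounded by
\[
C\sum_{j\ge1}(2^jR)^{-3}\|f\|_{L^1(B(y,2^{j+1}R))}\lesssim MR^{-1}.
\]
This gives \eqref{CZ1}. For the far part of $G$, put the divergence on the kernel, which is then $O(|x|^{-4})$, and cover $\R^3$ by the balls $B(y+Rn,R)$.
\end{proof}

For a Lipschitz weight $\psi$ and a vector field $z$, integration by parts gives
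\[
-\int\psi^2z\cdot\cA z=\mu\|\nabla(\psi z)\|_{L^2}^2+(\mu+\lambda)\|\dv(\psi z)\|_{L^2}^2-\mu\||\nabla\psi|z\|_{L^2}^2-(\mu+\lambda)\|z\cdot\nabla\psi\|_{L^2}^2 .
\]
The first two terms together are at least $\min(\mu,\nu)\|\nabla(\psi z)\|_{L^2}^2$. Therefore
\begin{equation}\label{visc}
-\int\psi^2z\cdot\cA z\,dx\ge c\|\psi\nabla z\|_{L^2}^2-C\||\nabla\psi|z\|_{L^2}^2 .
\end{equation}

Finally we recall the classical local theory \cite{MN,Ka}. The continuation criterion follows from the usual tame $H^k$ energy estimate.

\begin{lemma}\label{local}
If $U_0\in C_c^\infty$ and $\inf\rho_0>0$, then \eqref{NS}--\eqref{data} has a maximal solution with $U\in C^1([0,T^*);H^k)$ for all $k$. If $T^*<\infty$, then $\|\rho^{-1}(t)\|_{L^\infty}+\|U(t)\|_{W^{2,\infty}}$ is unbounded on $[0,T^*)$.
\end{lemma}

\section{Linear analysis}\label{S4}

In this section $0<\e\le1$, and all functions are smooth and square integrable in $x$. We start with the acoustic system.

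\begin{prop}\label{wave}
Let $W=(a,w)$ solve $\partial_tW+\e^{-1}\cB W=(0,f)$ on $I$, where $w$ and $f$ are curl free. Then, for all $y$ and $1\le R\le\e^{-1}$,
\[
\e^{-5/12}\|W\|_{L^{12/5}(I;W^{1,12}(Q_y))}+(\e R)^{-1/2}\|W\|_{L^2(I;H^4(B(y,R)))}\lesssim\|W(\tfrac12)\|_{H^4(\Omega_y)}+\|f\|_{L^1(I;H^4(\Omega_y))}.
\]
\end{prop}
\begin{proof}
We use two estimates for the half-wave group:
\begin{equation}\label{str}
\|e^{\pm it|D|}h\|_{L^{12/5}(\R;L^{12})}\lesssim\|h\|_{\dot H^{5/6}},\qquad
\|e^{\pm it|D|}h\|_{L^2(\R\times B(y,R))}\lesssim R^{1/2}\|h\|_{L^2}.
\end{equation}
The first is the Strichartz estimate for the non-endpoint admissible pair $(12/5,12)$; see \cite{KeT}. The second is the classical local energy decay estimate, which goes back to Morawetz \cite{Mo}. To prove it, split $\widehat h$ into six pieces and assume by symmetry that it is supported in $\{\xi_1\ge|\xi|/\sqrt3\}$. There the map $\xi_1\mapsto|\xi|$ has derivative between $1/\sqrt3$ and $1$. Plancherel's theorem in $(t,x_2,x_3)$ gives $\|e^{\pm it|D|}h\|_{L^2_{t,x_2,x_3}}\lesssim\|h\|_{L^2}$ for each $x_1$. It remains to integrate over $|x_1-y_1|\le R$.

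We have $\cB^2=\Delta$ on pairs whose second component is curl free. Hence
\[
W(t)=\mathcal W\Big(\frac{t-1/2}{\e}\Big)W(\tfrac12)+\int_{1/2}^t\mathcal W\Big(\frac{t-s}{\e}\Big)(0,f(s))\,ds,\qquad
\mathcal W(\tau)\triangleq\cos(\tau|D|)-\frac{\sin(\tau|D|)}{|D|}\cB .
\]
The operator $\mathcal W(\tau)$ is defined on all of $L^2$, and its kernel is supported in $\{|x|\le|\tau|\}$. So we may multiply $W(\frac12)$ and $f$ by $\chi(\e(x-y))$ without changing the right-hand side on $I\times Q_y$. Also, $\mathcal W(\tau)$ is a combination of $e^{\pm i\tau|D|}$ with Riesz transforms. Apply \eqref{str} to the derivatives of the truncated data, rescale time, and use Minkowski's inequality in $s$.
\end{proof}

The next estimate concerns the solenoidal part.

\begin{prop}\label{heat}
Let $\partial_tv-\mu\Delta v=\PP(\dv F_1+\Delta F_2)$ on $[0,1]$ with $v(0)=\PP m_0$, and put $F=F_1+\nabla F_2$. Suppose that, for all $y$ and $1\le R\le\e^{-1}$,
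\[
\int_0^{1/4}\!\!\int_{B(y,R)}(|F_1|+|F_2|)+\int_J\int_{B(y,R)}|F|\le\Lambda R,\qquad\|F\|_{L^1(J;H^4(B(y,1)))}\le\Lambda .
\]
Then, for the same $y$ and $R$,\[
\|v\|_{L^\infty(I;W^{1,\infty})}+\|v\|_{L^2(I;H^4(B(y,1)))}+R^{-1/2}\|v\|_{L^2(I\times B(y,R))}\lesssim\|m_0\|_{\cM}+\Lambda .
\]
\end{prop}
\begin{proof}
For $t\in I$ write $v=v^0+v^1+v^2$. Here $v^0=e^{\mu t\Delta}\PP m_0$, and $v^1$, $v^2$ are the Duhamel integrals over $[0,\frac14]$ and $[\frac14,t]$.

For $j\le4$ we have $|\nabla^jv^0|\lesssim\langle\cdot\rangle^{-3}*|m_0|\lesssim\|m_0\|_{\cM}$. The bound on $B(y,R)$ is \eqref{CZ1} with $k=0$.

In $v^1$ we have $t-s\ge1/4$. Putting all derivatives on the kernel gives
\[
|\nabla^jv^1(t)|\lesssim\langle\cdot\rangle^{-4}*\int_0^{1/4}(|F_1|+|F_2|)\,ds,\qquad j\le4 .
\]
The hypothesis at radius $1$ gives $|\nabla^jv^1|\lesssim\Lambda$, and at radius $R$ it gives $\|v^1(t)\|_{L^1(B(y,R))}\lesssim\Lambda R$.

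The source in $v^2$ is $\PP\dv F$. Split $F$ with the cutoff $\chi((x-y)/2)$. By the energy estimate for the heat equation, the near part contributes $O(\Lambda)$ in $L^\infty(J;H^3)\cap L^2(J;H^4)$, and $H^3\hookrightarrow W^{1,\infty}$. On $B(y,1)$, the contribution of the far part and its derivatives are bounded by
\[
C\int_J\int_{|x'-y|\ge3}|x'-y|^{-4}|F|\,dx'ds\lesssim\Lambda .
\]
Next, the kernel of $e^{\mu t\Delta}\PP\dv$ belongs to $L^1((0,1)\times\R^3)$. Minkowski's inequality therefore gives $\|v^2\|_{L^1(I\times B(y,R))}\lesssim\Lambda R$.

For $i=1,2$ we conclude that $\|v^i\|^2_{L^2(I\times B(y,R))}\le\|v^i\|_{L^\infty}\|v^i\|_{L^1(I\times B(y,R))}\lesssim\Lambda^2R$.
\end{proof}

\section{Trilinear estimates on large balls}\label{S5}

For a ball $B$ of radius at least $1$, define
\[
\Theta_B(f)\triangleq\|f\|_{W^{1,12}(B)}^{6/5}\|f\|_{H^6(B)}^{4/5}.
\]

\begin{lemma}\label{tri}
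We have
\begin{equation}\label{bil}
\|f\otimes f\|_{H^5(B)}\lesssim\Theta_B(f).
\end{equation}
If $1\le i,j,k\le6$ and $i+j+k=13$, then
\begin{equation}\label{tril}
\int_B|\nabla^if||\nabla^jf||\nabla^kf|\,dx\lesssim\Theta_B(f)\|f\|_{H^7(B)}.
\end{equation}
\end{lemma}
\begin{proof}
By extension we may work on $\R^3$. Complex interpolation of Bessel potential spaces \cite[Theorem 6.4.5]{BL} gives, for $s>1$ and integers $1\le i\le s$,
\begin{equation}\label{GN}
\|f\|_{W^{i,p_i}}\lesssim\|f\|_{W^{1,12}}^{\alpha_i}\|f\|_{H^s}^{1-\alpha_i},\qquad\alpha_i=\frac{s-i}{s-1},\qquad\frac1{p_i}=\frac12-\frac{5\alpha_i}{12}.
\end{equation}

Take $s=6$, so that $p_i=12/i$. Given $i+j\le5$, put $i'=\max(i,1)$ and $j'=6-i'\ge j$. Then
\[
\big\||\nabla^if||\nabla^jf|\big\|_{L^2}\lesssim\|f\|_{W^{i',p_{i'}}}\|f\|_{W^{j',p_{j'}}},\qquad\alpha_{i'}+\alpha_{j'}=\tfrac65 .
\]
This proves \eqref{bil}.

For \eqref{tril} take $s=59/9$, so that $\alpha_i=(59-9i)/50$. Then $\alpha_i+\alpha_j+\alpha_k=6/5$ and $1/p_i+1/p_j+1/p_k=1$. By H\"older's inequality the integral is at most $C\|f\|_{W^{1,12}}^{6/5}\|f\|_{H^{59/9}}^{9/5}$. Finally, $\|f\|_{H^{59/9}}^{9/5}\lesssim\|f\|_{H^6}^{4/5}\|f\|_{H^7}$.
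\end{proof}

\section{Global existence}\label{S6}

\subsection{A priori estimates}
In this subsection $U_0\in C_c^\infty$, and the solution is the one given by Lemma \ref{local}. For small data, $\delta_0$ controls the corresponding norms of $V_0$ and $\rho_0u_0$.

\begin{prop}\label{apriori}
There are constants $\kappa_1,C_1>0$ with the following property. If $2\le T<T^*$ and
\begin{equation}\label{hyp}
\delta_0+\sup_{0\le t\le T}\|V(t)\|_{L^\infty}+\cX(T)\le\kappa_1,
\end{equation}
then, with $\cX=\cX(T)$,
\begin{equation}\label{apr}
(\cE+\cS+\cK)(T)\le C_1\Big(\delta_0+\delta_0^{1/7}\cX^{6/7}+T^{-1/4}\cX+\cX^{3/2}\Big).
\end{equation}
\end{prop}

We first record what $\cX$ controls. Since $V^T(t,x)=\sqrt2\,V^{T/2}(2t,\sqrt2x)$, the bounds contained in $\cX$ extend from $I$ to $J$. A covering argument allows us to enlarge the balls by any fixed factor. Thus, for all $y$ and $R\ge1$,
\begin{equation}\label{X1}
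\begin{gathered}
\|V^T\|_{L^\infty(J;H^6(\Omega_y))}+\|V^T\|_{L^2(J;H^7(\Omega_y))}+\|V^T\|_{L^\infty(J;W^{4,\infty})}\lesssim\e^{-1/2}\cX,\\
\|V^T\|_{L^2(J;H^4(B(y,1)))}+R^{-1/2}\|V^T\|_{L^2(J\times B(y,R))}\lesssim\cX .
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{X2}
\|\Theta_{\Omega_y}(V^T)\|_{L^2(J)}\lesssim(\e^{-1/12}\cX)^{6/5}(\e^{-1/2}\cX)^{4/5}=\e^{-1/2}\cX^2 .
\end{equation}

\subsubsection{Low-frequency analysis}
The following bound takes the place of the global energy estimate.

\begin{lemma}\label{L0}
As long as $\|V\|_{L^\infty}$ remains below a fixed small constant,
\begin{equation}\label{E0}
\|V(t)\|_{L^2(B(y,R))}\lesssim\delta_0R^{1/2}\qquad\text{for all $y$ and }R\ge\max(1,t).
\end{equation}
\end{lemma}
\begin{proof}
The relative energy
\[
e=\frac12\rho|u|^2+\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,ds
\]
is comparable to $|V|^2$ and satisfies $\partial_te+\dv\big((e+P(\rho)-P(1))u\big)=u\cdot\cA u$. The flux is $O(e)$. Take $\psi=\exp(-\langle(x-y)/R\rangle)$, so that $|\nabla\psi|\le\psi/R$. By \eqref{visc},
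\[
\frac d{dt}\int\psi^2e\,dx\le\frac CR\int\psi^2e\,dx .
\]
Initially $\int\psi^2e\,dx\lesssim\delta_0^2R$. Gronwall's inequality on $[0,R]$ completes the proof.
\end{proof}

In the rescaled variables, \eqref{E0} gives
\begin{equation}\label{E0s}
\|V^T(t)\|_{L^2(B(y,R))}\lesssim\delta_0R^{1/2},\qquad0\le t\le1,\quad R\ge\e^{-1}.
\end{equation}
Undoing the scaling in $\cK(T')$ gives, for all $R>0$,
\begin{equation}\label{Kdy}
\int_{T'/2}^{T'}\int_{B(y,R)}|V|^2\,dx\,dt\lesssim\cK(T')^2\,T'R .
\end{equation}
For $R<\sqrt{T'}$ we used the first part of $\cK$ and $H^4\hookrightarrow L^\infty$. Sum \eqref{Kdy} over $T'=T,T/2,\dots$ with $T'\ge1$, use \eqref{E0} for $t\le1$, and rescale. This yields
\begin{equation}\label{carl}
\int_0^1\!\!\int_{B(y,R)}|V^T|^2\,dx\,dt\lesssim(\delta_0^2+\cX^2)R,\qquad R\ge1 .
\end{equation}

\begin{lemma}\label{Llow}
Under the assumptions of Proposition \ref{apriori},
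\begin{equation}\label{low}
\cS(T)+\cK(T)\lesssim\cE(T)+\delta_0+\cX^2 .
\end{equation}
In addition, the rescaled momentum $m=\rho u^T$ satisfies
\begin{equation}\label{sol}
\|\PP m\|_{L^\infty(I;W^{1,\infty})}\lesssim\delta_0+\cX^2 .
\end{equation}
\end{lemma}
\begin{proof}
We work in the rescaled variables and drop the superscript $T$. With $a=(\rho-1)/\e$, the equations read
\[
\partial_ta+\e^{-1}\dv m=0,\qquad\partial_tm+\e^{-1}\nabla a=\cA u-\dv G,
\]
where
\[
G=m\otimes u+\e^{-2}\big(P(1+\e a)-P(1)-\e a\big)\mathrm{Id}.
\]
Set $W=(a,\QQ m)$ and $v=\PP m$. Then $V=W+(0,v)+Z$, where $Z$ is $\e$ times a quadratic form in $V$ whose coefficients are smooth functions of $\e V$. By \eqref{X1}, $\e\|V\|_{W^{4,\infty}}\lesssim\cX$. Hence $Z$ contributes $O(\cX^2)$ to $\cS(T)+\cK(T)$. The radii $R\ge\e^{-1}$ in $\cK(T)$ are covered by \eqref{E0s}. It remains to estimate $W$ and $v$ for $1\le R\le\e^{-1}$.

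\emph{Step 1: the acoustic part.} We have $\partial_tW+\e^{-1}\cB W=(0,f)$ with $f=\nu\nabla\dv u-\QQ\dv G$. By \eqref{comp}, \eqref{CZ1} and \eqref{E0s},
\begin{equation}\label{Wv}
\|W(t)\|_{H^4(\Omega_y)}+\|v(t)\|_{H^4(\Omega_y)}\lesssim\e^{-1/2}(\cE(T)+\delta_0),\qquad t\in I .
\end{equation}
The tensor $G$ is a quadratic form in $V$ with constant coefficients, plus $\e$ times a cubic form with coefficients smooth in $\e V$. So \eqref{bil}, \eqref{X1} and \eqref{X2} give
\[
\|G\|_{L^1(I;H^5(\Omega_y))}\lesssim\|\Theta_{\Omega_y}(V)\|_{L^2(I)}+\e\|V\|^3_{L^\infty(I;H^6(\Omega_y))}\lesssim\e^{-1/2}\cX^2 .
\]
This holds for every $y$, so \eqref{CZ2} yields $\|f\|_{L^1(I;H^4(\Omega_y))}\lesssim\e^{-1/2}(\cE(T)+\cX^2)$. Since $\frac5{12}-\frac12=-\frac1{12}$, Proposition \ref{wave} gives
\[
\e^{1/12}\|W\|_{L^{12/5}(I;W^{1,12}(Q_y))}+R^{-1/2}\|W\|_{L^2(I;H^4(B(y,R)))}\lesssim\cE(T)+\delta_0+\cX^2 .
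\]

\emph{Step 2: the solenoidal part.} Since $u=m-\e au$,
\[
\partial_tv-\mu\Delta v=\PP(\dv F_1+\Delta F_2),\qquad F_1=-m\otimes u,\quad F_2=-\mu\e au .
\]
We check the hypotheses of Proposition \ref{heat}. On $[0,1]$ we have $|F_1|+|F_2|\lesssim|V|^2$, so \eqref{carl} bounds the integrals of $|F_1|+|F_2|$. On $J$, \eqref{X1} gives $\|F_1\|_{L^1(J;H^4(B(y,1)))}\lesssim\cX^2$. It also gives, at each time in $J$,
\[
\|\nabla F_2\|_{H^4(Q_y)}+\|\nabla F_2\|_{L^1(Q_y)}\lesssim\e\|V\|_{H^5(Q_y)}^2\lesssim\cX^2 .
\]
Thus the hypotheses hold with $\Lambda=C(\delta_0^2+\cX^2)$. The $\cM$ norm is invariant under the rescaling, so $\|m(0)\|_{\cM}\lesssim\delta_0$. Proposition \ref{heat} now gives \eqref{sol}, and it bounds the contribution of $v$ to $\cK(T)$ by $C(\delta_0+\cX^2)$. Finally, \eqref{sol} and \eqref{Wv} imply, for $t\in I$,
\[
\e^{1/12}\|v\|_{W^{1,12}(Q_y)}\lesssim\|v\|_{W^{1,\infty}}^{5/6}\big(\e^{1/2}\|v\|_{H^1(Q_y)}\big)^{1/6}\lesssim\cE(T)+\delta_0+\cX^2 .\qedhere
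\]
\end{proof}

\subsubsection{High-frequency analysis}
Let $V$ be a smooth solution of \eqref{sym} with $0<\e\le1$. Fix a smooth time weight $\zeta$ with $0\le\zeta\le1$ and $|\zeta'|\lesssim1$, and set $\psi=\zeta(t)\chi(\e(x-y))$. We abbreviate $\|\cdot\|=\|\cdot\|_{L^2(\R^3)}$ and $\|\cdot\|_k=\|\cdot\|_{H^k(\Omega_y)}$. For a small constant $\beta>0$ define
\[
\cL=\|\psi\nabla^6V\|^2+\e^2\|\psi\nabla^7V\|^2+\beta\,\mathcal C,\qquad
\mathcal C=\e\sum_{|\alpha|=6}\int\psi^2\,\partial^\alpha u\cdot\nabla\partial^\alpha\sigma\,dx .
\]
For small $\beta$ we have $\cL\sim\|\psi\nabla^6V\|^2+\e^2\|\psi\nabla^7V\|^2$. The dissipation obtained below acts on $\cL$ like diffusion at frequencies under $\e^{-1}$, and like damping at the rate $\e^{-2}$ above them.

\begin{lemma}\label{Lyap}
There are $\beta,\kappa_0,c>0$ such that, at any time when $\e^{1/2}\|V\|_6\le\kappa\le\kappa_0$,
\begin{equation}\label{lyap}
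\frac{d}{dt}\cL+c\|\psi\nabla^7V\|^2\lesssim\|V\|_6^2+(\e+\kappa)\|V\|_7^2+\Theta_{\Omega_y}(V)\|V\|_7 .
\end{equation}
\end{lemma}
\begin{proof}
We sum over repeated indices $j$. Write $A_j=A_j^0+N_j$, where $A_j^0=u_j\mathrm{Id}+\gamma'(0)\sigma\cB_j$ is symmetric and linear in $V$. The remainder is $N_j=\e\sigma^2h(\e\sigma)\cB_j$ with $h$ smooth. By \eqref{comp} and the algebra property,
\begin{equation}\label{coef}
\begin{gathered}
\|g\|_6+\|N_j\|_6\lesssim\kappa,\qquad\|A_j\|_k\lesssim\|V\|_k\quad(k\le7),\\
\e\|A_j\partial_jV\|_6+\|g\cA u\|_5\lesssim\kappa\|V\|_7,\qquad
\|\psi\nabla^6(g\cA u)\|\lesssim\kappa\big(\|\psi\nabla^8u\|+\|V\|_7\big).
\end{gathered}
\end{equation}
In the last bound, each term in which $g$ is differentiated is a product of derivatives of $\nabla g$ and $\nabla^2u$ of total order five, and both functions lie in $H^5$.

Let $|\alpha|=k\in\{6,7\}$. Apply $\partial^\alpha$ to \eqref{sym} and multiply by $\psi^2\partial^\alpha V$. The singular term equals $-\e^{-1}\int\nabla(\psi^2)\cdot\partial^\alpha u\,\partial^\alpha\sigma\,dx$. It is $O(\|V\|_k^2)$ because $|\nabla\psi|\lesssim\e$. Using \eqref{visc} we obtain
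\begin{equation}\label{ek}
\frac12\frac d{dt}\|\psi\partial^\alpha V\|^2+c\|\psi\nabla\partial^\alpha u\|^2\le C\|V\|_k^2+|X_\alpha|+|Y_\alpha|,
\end{equation}
where
\[
X_\alpha=\int\psi^2\partial^\alpha V\cdot\partial^\alpha(A_j\partial_jV)\,dx,\qquad
Y_\alpha=\int\psi^2\partial^\alpha u\cdot\partial^\alpha(g\cA u)\,dx .
\]

\emph{Step 1: $k=6$.} By \eqref{coef}, $N_j$ contributes $O(\kappa\|V\|_7^2)$ to $X_\alpha$. The symmetry of $A_j^0$ gives
\[
\int\psi^2\partial^\alpha V\cdot A_j^0\partial_j\partial^\alpha V\,dx=-\frac12\int\partial^\alpha V\cdot\partial_j(\psi^2A_j^0)\,\partial^\alpha V\,dx .
\]
Together with Leibniz's rule, this bounds the contribution of $A_j^0$ by a constant times
\[
\e\|V\|_{L^\infty(\Omega_y)}\|V\|_6^2+\sum_{i=1}^6\int_{\Omega_y}|\nabla^iV||\nabla^{7-i}V||\nabla^6V|\,dx\lesssim\|V\|_6^2+\Theta_{\Omega_y}(V)\|V\|_7 .
\]
Here we used \eqref{tril}. In $Y_\alpha$ we move one derivative onto $\psi^2\partial^\alpha u$, and \eqref{coef} gives $|Y_\alpha|\lesssim\kappa\|V\|_7^2$. Hence
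\begin{equation}\label{e6}
\frac d{dt}\|\psi\nabla^6V\|^2+c\|\psi\nabla^7u\|^2\lesssim\|V\|_6^2+\kappa\|V\|_7^2+\Theta_{\Omega_y}(V)\|V\|_7 .
\end{equation}

\emph{Step 2: $k=7$.} The symmetry of $A_j$ and Moser's commutator estimate give $|X_\alpha|\lesssim\|V\|_6\|V\|_7^2$. One integration by parts and \eqref{coef} give $|Y_\alpha|\lesssim\kappa(\|\psi\nabla^8u\|+\|V\|_7)^2$. Multiply \eqref{ek} by $\e^2$ and note that $\e^2\|V\|_6\le\kappa$. For small $\kappa_0$ we get
\begin{equation}\label{e7}
\frac d{dt}\big(\e^2\|\psi\nabla^7V\|^2\big)+c\e^2\|\psi\nabla^8u\|^2\lesssim(\e+\kappa)\|V\|_7^2 .
\end{equation}

\emph{Step 3: dissipation of the density.} We have
\[
\frac{d\mathcal C}{dt}=\sum_{|\alpha|=6}\int\Big(\psi^2\,\e\partial^\alpha u_t\cdot\nabla\partial^\alpha\sigma-\dv(\psi^2\partial^\alpha u)\,\e\partial^\alpha\sigma_t+2\e\psi\psi_t\,\partial^\alpha u\cdot\nabla\partial^\alpha\sigma\Big)dx .
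\]
By \eqref{sym} and \eqref{coef},
\[
\e u_t=-\nabla\sigma+\e(1+g)\cA u+r_1,\qquad\e\sigma_t=-\dv u+r_2,\qquad\|(r_1,r_2)\|_6\lesssim\kappa\|V\|_7 .
\]
Substituting, and using \eqref{coef} and Young's inequality, we find
\begin{equation}\label{ec}
\frac{d\mathcal C}{dt}+c\|\psi\nabla^7\sigma\|^2\lesssim\|\psi\nabla^7u\|^2+\e^2\|\psi\nabla^8u\|^2+(\e+\kappa)\|V\|_7^2 .
\end{equation}
Add \eqref{e6}, \eqref{e7} and $\beta$ times \eqref{ec}. For small $\beta$ the first two terms on the right of \eqref{ec} are absorbed, and \eqref{lyap} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Apply Lemma \ref{Lyap} to $V^T$ on $J$, with $\zeta(\frac14)=0$ and $\zeta=1$ on $I$. By \eqref{X1} we may take $\kappa=C\cX$. The term $\|V^T\|_6^2$ in \eqref{lyap} is interpolated between the low-frequency bound \eqref{E0s} and the dissipation:
\[
\int_J\|V^T\|_6^2\,dt\lesssim\int_J\|V^T\|_0^{2/7}\|V^T\|_7^{12/7}\,dt\lesssim\e^{-1}\delta_0^{2/7}\cX^{12/7}.
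\]
Integrate \eqref{lyap} from $t=\frac14$, where $\cL=0$, and use \eqref{X1} and \eqref{X2}. This gives
\[
\e\sup_{t\in I}\cL+\e\int_I\|\nabla^7V^T\|^2_{L^2(Q_y)}\,dt\lesssim\delta_0^{2/7}\cX^{12/7}+(\e+\cX)\cX^2 .
\]
Add \eqref{E0s} with $R=\e^{-1}$ and take the supremum over $y$. We obtain
\[
\cE(T)\lesssim\delta_0+\delta_0^{1/7}\cX^{6/7}+\e^{1/2}\cX+\cX^{3/2}.
\]
Since $\e^{1/2}=T^{-1/4}$, this estimate and \eqref{low} give \eqref{apr}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Fix $T_0\ge2$ with $C_1T_0^{-1/4}\le1/8$. Assume first that $U_0\in C_c^\infty$.

\emph{Step 1: the interval $[0,T_0]$.} Let $Y(t)=\|V(t)\|_{H^7_\ul}$. As long as $Y$ is small, Lemma \ref{Lyap} applies with $\e=1$ and $\zeta\equiv1$, and the right-hand side of \eqref{lyap} is $O(Y^2)$. Together with \eqref{E0}, this gives
\[
Y(t)^2\lesssim\delta_0^2(1+t)+\int_0^tY(s)^2\,ds,
\]
so $Y(t)\le Ce^{Ct}\delta_0$. If $\delta_0$ is small, continuity and Lemma \ref{local} show that $T^*>T_0$. For $T\le T_0$, the bound on $Y$ controls every part of $\cX$ except the large radii in $\cK$, which are controlled by \eqref{E0}. Thus, for a fixed constant $C_0$,
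\begin{equation}\label{short}
\sup_{t\le T_0}Y(t)+\cX(T_0)\le C_0\delta_0 .
\end{equation}

\emph{Step 2: large times.} Undoing the scaling in $\cE(T)$ at $t=1$ gives, for $T\ge1$,
\begin{equation}\label{unscale}
\|\nabla^kV(T)\|_{L^\infty}\lesssim T^{-\frac14-\frac k2}\cE(T)\quad(k\le4),\qquad Y(T)\lesssim\cE(T).
\end{equation}
By \eqref{short} and \eqref{unscale}, there is $\kappa_2>0$ with $C_1\kappa_2^{1/2}\le1/4$ such that \eqref{hyp} holds whenever $\cX(T)\le\kappa_2$ and $\delta_0$ is small. Young's inequality gives $C_1\delta_0^{1/7}\cX^{6/7}\le\cX/8+C\delta_0$. Apply \eqref{apr} at each $T'\in[T_0,T]$ and use \eqref{short}. We find that
\[
\cX(T)\le\kappa_2\quad\Longrightarrow\quad\cX(T)\le C_2\delta_0+\tfrac12\cX(T).
\]
The function $\cX$ is finite and continuous on $[1,T^*)$, because $V$ is continuous with values in every $H^k$. If $2C_2\delta_0<\kappa_2$, it follows that
\begin{equation}\label{Xglob}
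\cX(T)\le2C_2\delta_0\qquad\text{for all }1\le T<T^* .
\end{equation}
By \eqref{unscale} and Lemma \ref{local}, $T^*=\infty$.

The first bound in \eqref{main} follows from \eqref{short}, \eqref{unscale} and \eqref{Xglob}. For $t\le1$, \eqref{E0} and \eqref{short} give $\|V(t)\|_{\cM}\lesssim\delta_0$. Summing \eqref{Kdy} over dyadic intervals then gives the second bound in \eqref{main}.

\emph{Step 3: general data.} Let $U_0^n=\chi(x/n)(\varphi_n*U_0)$, where $\varphi_n$ is a standard mollifier. These data lie in $C_c^\infty$, have size at most $C\delta_0$, and converge locally uniformly to $U_0$. The corresponding solutions are global and satisfy \eqref{main} uniformly in $n$. By the equations, their time derivatives are bounded in $L^\infty(\R_+;H^5_\ul)$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,\infty)\times\R^3$, together with four spatial derivatives. The limit is a classical solution. It satisfies \eqref{main} by lower semicontinuity.

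\emph{Step 4: uniqueness.} Let $V^1,V^2$ be two solutions in the stated class with the same data, and let $\widetilde V=V^1-V^2$. By \eqref{sym} with $\e=1$, on any bounded time interval,
\[
\partial_t\widetilde V+\cB\widetilde V+A_j(V^1)\partial_j\widetilde V-\big(0,(\rho^1)^{-1}\cA\widetilde u\big)=O(|\widetilde V|).
\]
Multiply by $\phi\widetilde V$ with $\phi=e^{-\langle x\rangle}$. Use the symmetry of $\cB_j$ and $A_j$, and apply \eqref{visc} with $\psi^2=\phi/\rho^1$. This gives $\frac d{dt}\int\phi|\widetilde V|^2\le C\int\phi|\widetilde V|^2$, with $C$ depending on the two solutions. Hence $\widetilde V=0$. \qed

\section{Proof of Theorem \ref{T2}}\label{S7}

\subsection{The decay estimates}
Consider first $U_0\in C_c^\infty$. Estimate \eqref{dec1} follows from \eqref{short}, \eqref{unscale}, \eqref{Xglob} and the chain rule. For $T\ge2$, evaluate \eqref{sol} at $t=1$ and undo the scaling. This gives
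\[
\|\nabla^k\PP(\rho u)(T)\|_{L^\infty}\lesssim\delta_0\e^{k+1}=\delta_0T^{-\frac12-\frac k2},\qquad k=0,1 .
\]
For $t\le2$, \eqref{dec2} follows from \eqref{CZ1} with $R=2$ and $k=3$, together with \eqref{E0} and \eqref{short}.

For general data we pass to the limit in Step 3 of the previous proof. This is immediate for \eqref{dec1}. For \eqref{dec2}, note that at a fixed time $\rho^nu^n\to\rho u$ locally uniformly. By \eqref{E0}, the region $|x|\ge L$ contributes $O(\delta_0/L)$ to $\PP(\rho^nu^n)$ on any fixed ball, uniformly in $n$, once $L$ is large. So $\PP(\rho^nu^n)\to\PP(\rho u)$ in $L^2_{\rm loc}$, and \eqref{dec2} follows.

\subsection{Optimality}
We use a spherical sound wave that focuses at time $T$. Let $\varphi(x)=\phi(|x|)$, where $\phi\in C_c^\infty(-1,1)$ is even, nonnegative and not identically zero. For $T\ge4$, d'Alembert's formula for radial waves gives
\[
\Phi_T\triangleq\cos(T|D|)\big[\varphi(\cdot/\sqrt T)\big]=\frac{|x|-T}{2|x|}\,\phi\Big(\frac{|x|-T}{\sqrt T}\Big).
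\]
This function and its derivatives are $O(T^{-1/2})$. It is supported in the shell $\big||x|-T\big|\le\sqrt T$, which meets any ball of radius $R$ in a set of volume $O(\min(R,T)^2\sqrt T)$. Therefore
\begin{equation}\label{Phi}
\|\Phi_T\|_{\cM}+\|\Phi_T\|_{H^7_\ul}\lesssim T^{1/4},\qquad\|\Phi_T\|_{L^3}\lesssim T^{1/3}.
\end{equation}

Let $(a_L,u_L)$ solve the linearized system
\[
\partial_ta_L+\dv u_L=0,\qquad\partial_tu_L+\nabla a_L=\cA u_L,\qquad(a_L,u_L)|_{t=0}=(\Phi_T,0).
\]
Then $\widehat{a_L}=M(t,\xi)\widehat{\Phi_T}$, where $M_{tt}+\nu|\xi|^2M_t+|\xi|^2M=0$, $M(0)=1$ and $M_t(0)=0$. We have $|M|\le1$, since $M_t^2+|\xi|^2M^2$ is nonincreasing. For $0<\nu|\xi|<2$,
\[
M=e^{-\nu|\xi|^2t/2}\Big(\cos\omega t+\frac{\nu|\xi|^2}{2\omega}\sin\omega t\Big),\qquad\omega=|\xi|\sqrt{1-\nu^2|\xi|^2/4}.
\]
So for each fixed $\eta$, $M(T,\eta/\sqrt T)-e^{-\nu|\eta|^2/2}\cos(\sqrt T|\eta|)\to0$ as $T\to\infty$. Dominated convergence and the Riemann--Lebesgue lemma give
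\[
a_L(T,0)=\frac1{(2\pi)^3}\int M\Big(T,\frac\eta{\sqrt T}\Big)\cos(\sqrt T|\eta|)\,\widehat\varphi(\eta)\,d\eta\longrightarrow\frac12\big(e^{\nu\Delta/2}\varphi\big)(0)>0 .
\]
The same Fourier representation shows that $\|\nabla a_L(T)\|_{L^\infty}\lesssim T^{-1/2}$. Hence, for large $T$, we have $a_L(T,x)\ge2c$ on $B(0,c\sqrt T)$, with $c>0$ independent of $T$.

Fix such a $T$, and let $U^\theta$ be the solution of \eqref{NS} with $U_0=(\theta\Phi_T,0)$. By \eqref{main}, $\theta^{-1}U^\theta$ stays bounded in $L^\infty(\R_+;H^7_\ul)$ as $\theta\to0$. As in Step 3 above, it is precompact for locally uniform convergence. Every limit is a bounded classical solution of the linearized problem, so it equals $(a_L,u_L)$ by the argument of Step 4. Thus, for all small $\theta>0$, we have $\rho^\theta(T,x)-1\ge c\theta$ on $B(0,c\sqrt T)$. It follows that
\[
\|U^\theta(T)\|_{L^\infty}\gtrsim\theta,\qquad\|U^\theta(T)\|_{L^3}\gtrsim\theta T^{1/2}.
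\]
Comparing with \eqref{Phi} gives \eqref{lower}. \qed

\end{document}
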